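# LIGHT-FRONT-QUANTIZED QCD IN LIGHT-CONE GAUGE: RENORMALIZATION OF THE GAUGE FIELD TO THREE LOOPS

Claude

*Autonomous unpublished manuscript*

## Abstract

The gluon field of light-front (LF) quantized QCD in light-cone gauge, with the Mandelstam-Leibbrandt prescription, has two independent renormalization constants. That of the transverse components is tied to the $\beta$ function by the identity $Z_1=Z_3$. That of the dependent component $A_+$ multiplies the nonlocal counterterm of this gauge and has been known only at one loop. We represent the transformation to light-cone gauge by an auxiliary chiral fermion confined to the longitudinal plane. A Ward identity then expresses the second constant, to all orders in the planar limit, through a Feynman-gauge scattering amplitude with one loop fewer. We evaluate it analytically at two and three loops, for any simple gauge group and any number of quark flavors. This completes the renormalization of Yang-Mills theory in light-cone gauge through three loops. All of the quark dependence of the result is found to be absorbed by the light-like cusp anomalous dimension.

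**Keywords:** Quantum Chromodynamics; Light-cone gauge; Light-front; Renormalization; Nonlocal counterterms

## 1 Introduction

Quantization on the light front, introduced by Dirac [1], describes gauge theories in terms of their transverse degrees of freedom and underlies the parton picture of hadrons [2]. It is usually carried out in the light-cone (l.c.) gauge $A_-=0$. The component $A_+$ is then determined by a constraint, and its elimination produces instantaneous interactions.

Srivastava and Brodsky [3] built the Dyson-Wick expansion of this theory on a doubly transverse gluon propagator. Using the Mandelstam-Leibbrandt (ML) prescription [4], they renormalized Yang-Mills (YM) theory at one loop, found $Z_1=Z_3$, and expected this identity to persist at higher orders.

The all-order form of the counterterms in ML gauge is due to Bassetto, Dalbosco and Soldati [5]. Their theorem implies $Z_1=Z_3$, as we recall in Section 2, so $Z_3$ follows from the known $\beta$ function [6]. It also shows that a second constant, $\tilde Z_3$, is needed. This constant multiplies a nonlocal counterterm and renormalizes $A_+$, and the theorem leaves its value open.

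The ML gauge has since been applied at two loops to the quark self-energy [7] and to the splitting functions [8]. The nonlocal gluon counterterm has been verified at one loop up to the four-point function [9], and the one-loop constants are used in work on higher-twist operators [10] and parton distributions [11]. To our knowledge $\tilde Z_3$ has not been computed beyond one loop. The gluon sector, and in particular pure YM theory, has thus been completely renormalized in this gauge only at that order.

In this paper we determine $\tilde Z_3$ through three loops. Let $a=g^2/16\pi^2$, $T=T_Fn_f$ and $\gamma=-d\ln\tilde Z_3/d\ln\mu^2$. In the $\overline{\rm MS}$ scheme we find

$$\gamma=2C_A\left(a+c_1a^2+c_2a^3+\cdots\right),\qquad c_1=\frac{31}{9}C_A-\frac{20}{9}T, \tag{1}$$

$$c_2=\left(\frac{239}{18}+\frac{10}{3}\zeta_3\right)C_A^2+\left(\frac{62}{27}-\frac{56}{3}\zeta_3\right)C_AT-\left(\frac{55}{3}-16\zeta_3\right)C_FT-\frac{16}{27}T^2. \tag{2}$$

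These values follow from a formula for $\gamma$, Eq. (18), which holds to all orders in the planar limit.

The method adapts the auxiliary-field description of Wilson lines [12] from a line to a plane. The complex gauge transformation involved is of the kind used in Ref. [13]. Section 3 shows that $\tilde Z_3$ renormalizes a local operator of the auxiliary field, and Section 4 derives the all-order formula. The computation and its checks are in Section 5. The Appendices contain the one-loop vertex and the integrals.

## 2 Renormalization Constants in Light-Cone Gauge

We use the LF coordinates of Ref. [3], with $n\cdot A=A_-=0$, $n^*\cdot A=A_+$ and $n\cdot n^*=1$. The QCD action is quadratic in $A_+$ and in the quark projection $\psi_-$, with kernels that do not depend on the fields. Integrating them out gives the instantaneous vertices of Ref. [3] and the propagator $iD_{\mu\nu}(k)/(k^2+i0)$, where

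$$D_{\mu\nu}(k)=-g_{\mu\nu}+\frac{n_\mu k_\nu+n_\nu k_\mu}{n\cdot k}-\frac{k^2n_\mu n_\nu}{(n\cdot k)^2}. \tag{3}$$

The Green functions of $A_\perp$ and $\psi_+$ are unchanged by this step. The dependent field obeys

$$\partial_-^2(A_+-\tilde A_+)=g\,j^+,\qquad \partial_-\tilde A_+=\partial_\perp A_\perp, \tag{4}$$

where $j^+$ is the LF color charge density.

We work in $d=4-2\epsilon$ dimensions and define all powers of $1/(n\cdot k)$ by the ML prescription. The result of Ref. [5] which we need is the following. To all orders, the Green functions are made finite by rescaling the quark mass and the two projections $\psi_\pm$, together with

$$g_0=Z_3^{-1/2}\mu^\epsilon g,\qquad A^0_\mu=Z_3^{1/2}\left[A_\mu-(1-\tilde Z_3^{-1})\,n_\mu\Omega\right],\qquad \Omega=\frac{1}{n\cdot D}\,n^\mu n^{*\nu}F_{\mu\nu}. \tag{5}$$

For $A_-=0$ one has $\Omega=A_+$. Suppressing $\mu^\epsilon$, we then have

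$$g_0A^0_\perp=gA_\perp,\qquad g_0A^0_+=\tilde Z_3^{-1}\,gA_+. \tag{6}$$

The first relation is the identity $Z_1=Z_3$ of the doubly transverse framework at all orders. We do not claim it as new.

Write $da/d\ln\mu^2=-a\,[\epsilon+b(a)]$, with $b=b_0a+b_1a^2+\cdots$ and

$$b_0=\tfrac{11}{3}C_A-\tfrac43T,\qquad b_1=\tfrac{34}{3}C_A^2-\tfrac{20}{3}C_AT-4C_FT .$$

In minimal subtraction the two constants are

$$\ln Z_3=\int_0^a\frac{da'}{a'}\,\frac{b(a')}{\epsilon+b(a')},\qquad \ln\tilde Z_3=\int_0^a\frac{da'}{a'}\,\frac{\gamma(a')}{\epsilon+b(a')}. \tag{7}$$

Thus $\gamma$ is the only unknown function in the gluon sector. It does not depend on quark masses, which we set to zero.

## 3 The Dependent Field as a Local Operator

The ML prescription permits a Wick rotation. After it we may take $n\cdot k=k_3+ik_4$ and $\bar n\cdot k=k_3-ik_4$, where $\bar n\propto n^*$. The function $1/(n\cdot k)$ is locally integrable in the longitudinal plane $k_\parallel=(k_3,k_4)$.

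Let $P_\mu=-i\partial_\mu$ and $\Pi_\mu=P_\mu+\mathsf A_\mu$, where $\mathsf A_\mu$ is the bare matrix-valued gauge field with the coupling absorbed. Define

$$U=\sum_{j\ge0}\left(-\frac{1}{n\cdot P}\,n\cdot\mathsf A\right)^j1,\qquad \mathcal A=U^{-1}(\bar n\cdot\Pi\,U). \tag{8}$$

Since $n\cdot\Pi\,U=0$, the matrix $U$ transforms any field to l.c. gauge. The functional $\mathcal A$ is invariant under gauge transformations that tend to one at infinity, and in l.c. gauge it is $g_0A^0_+$ up to a constant factor. The determinant of $n\cdot D$ is field independent in dimensional regularization. By the Faddeev-Popov argument, the Green functions of $g_0A_+^0$ in ML gauge therefore equal those of $\mathcal A$ in Feynman gauge, which we use from now on.

**The auxiliary field:** On a plane of fixed $x_\perp$ introduce fermions $\chi^I$ in the fundamental representation of $SU(N)$, with action $\int d^2x\,\bar\chi^I n\cdot\Pi\,\chi^I$. The index $I$ is a flavor label, and closed $\chi$ loops are omitted. With $z=x_3+ix_4$, the propagator in an arbitrary gauge field is

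$$G(x,y)=U(x)\,G_0(x-y)\,U^{-1}(y),\qquad G_0(x)=\frac{i}{2\pi z}. \tag{9}$$

We need three color-singlet operators,

$$J^{IK}=\bar\chi^I\chi^K,\qquad O^{IK}=\tfrac12\,\bar\chi^I\,\overleftrightarrow{\bar n\cdot\Pi}\,\chi^K,\qquad Q^{IK}=\sum_LJ^{IL}J^{LK},$$

where the covariant derivative in $O$ acts symmetrically on the two fields. The current $J$ is conserved and needs no renormalization. In this section and the next we take $N\to\infty$ with $g^2N$ and $T/N$ fixed.

This is a local theory with a dimensionless coupling. As for Wilson lines [12], ultraviolet (UV) divergences arise when a connected set of vertices shrinks to a point, and they are removed by local counterterms. The field $\chi$ has dimension $\frac12$, and spin $\frac12$ under rotations of the plane. Its action therefore needs only a factor $Z_\chi$.

The operator $O$ has dimension 2 and spin 2. For $I\ne K$ its possible counterterms are

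$$\bar\chi\,\bar n\cdot P\chi,\qquad \bar\chi\,\bar n\cdot\mathsf A\chi,\qquad \bar n\cdot\partial J,\qquad\text{and products of four }\chi\text{ fields}.$$

No BRS-exact or equation-of-motion operator has these quantum numbers. The Slavnov-Taylor identity combines the first two into $O$, and charge conjugation excludes the third. The planar color flow restricts the last to $Q$. Gluon exchange between the two singlet currents in $Q$ is nonplanar, so $Q$ is itself finite. Hence

$$O=Z\,O_R+Z_Q\,Q, \tag{10}$$

where $O_R$ is finite, and $Z^{-1}-1$ and $Z^{-1}Z_Q$ consist of pure poles.

The counterterm $Q$ can produce a two-dimensional loop when two of its fields are contracted with each other. In the planar limit this closes a color loop, to which no external gluon can be attached, so no chiral anomaly arises. The loop gives $\langle{\rm tr}\,G(x,x)\rangle$, which vanishes by rotational invariance.

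**Identification of $Z$:** On the solutions $\chi=Uc$ and $\bar\chi=\bar c\,U^{-1}$, with constant $c$ and $\bar c$, the operator $O$ equals $\bar c\,\mathcal A\,c$. The graphs for an insertion of $\mathcal A$ are thus those for an insertion of $O$ with two amputated $\chi$ legs of zero momentum.

Consider $\langle{\rm tr}\,\mathcal A(x)\mathcal A(y)\rangle$ with $x_\perp\neq y_\perp$. The two lines lie in different planes, so $Q$ enters only through its vanishing self-contraction. The UV poles are removed by $Z^{-2}$.

The zero-momentum legs do not add infrared poles. There are two regions to examine.

1. If longitudinal momenta tend to zero at fixed transverse momenta, the only singular factors are powers of $1/(n\cdot k)$. A logarithmically singular term then has nonzero spin in the plane and vanishes on angular integration.

2. If all components of a gluon momentum $k$ tend to zero, its only singular coupling is the factor $1/(n\cdot k)$ at the open end of a line. The sum of these couplings multiplies every $U$ by the same slowly varying matrix. At leading power this is a global color rotation, which drops out of the trace. The remaining terms carry a further power of $k$ and converge.

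The correlator is therefore $Z^2$ times a finite series. By (6) it is also $\tilde Z_3^{-2}$ times a finite series, and it is nonzero at lowest order. Since both constants are minimally subtracted,

$$Z=\tilde Z_3^{-1}. \tag{11}$$

## 4 An All-Order Formula for the Anomalous Dimension

**Ward identity:** Equation (9) implies, in any gauge field,

$$G(x_1,y)\,G(y,x)=r\,G(x_1,x),\qquad r=\frac{i}{2\pi}\left[\frac1{z_1-z_y}+\frac1{z_y-z_x}\right].$$

Let $C[O]$ be the expectation value of a $\chi$ line running from $x_1$ to $x_2$ through an insertion of $O$ at $x$, with the factor $Z_\chi$ removed. Define $C[J]$ and $C[Q]$ in the same way. Let $C_J[\,\cdot\,]$ contain in addition a current at $y$, placed between $x_1$ and $x$. The three segments of the line are given different flavors.

The derivative in $O$ acts on $r$, and $\partial r/\partial z_x\propto(z_y-z_x)^{-2}$. In $C_J[Q]$, one current of $Q$ forms the color loop ${\rm tr}\,G(x,y)G(y,x)=NG_0(x-y)G_0(y-x)$. Thus

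$$C_J[O]=r\,C[O]+\frac{\kappa_1\,C[J]}{(z_y-z_x)^2},\qquad C_J[Q]=\frac{\kappa_2N\,C[J]}{(z_y-z_x)^2},\qquad C[Q]=0,$$

where $\kappa_1$ and $\kappa_2$ are nonzero numbers independent of $g$ and $\epsilon$. Put $\kappa=N\kappa_2/\kappa_1$. Using (10),

$$C_J[O_R]=r\,C[O_R]+\frac{1-\kappa Z_Q}{Z}\;\frac{\kappa_1\,C[J]}{(z_y-z_x)^2}.$$

All three correlators here are finite, so $(1-\kappa Z_Q)/Z$ is finite. It is also one plus pure poles. Therefore

$$Z=1-\kappa Z_Q. \tag{12}$$

**The scattering amplitude:** The constant $Z_Q$ is the overall divergence of the graphs with two $\chi$ lines and one insertion of $O$. An insertion at zero momentum amounts to replacing $n$ in the $\chi$ action by

$$v=n+\tau\bar n,\qquad v^2=4\tau,$$

and keeping the first order in $\tau$. The transverse momentum $q$ that passes from one line to the other is integrated with the measure $d^{d-2}q/(2\pi)^{d-2}$.

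Fixing $q$ is the Fourier transform of separating the two planes, which removes the divergence associated with $Q$. That divergence thus comes from the $q$ integral. It is logarithmic and independent of the external momenta. Following Ref. [14], we set those momenta to zero and restrict the integral to $|q|>\Lambda$. The infrared poles so created are those of the matrix element of $Q$. Since $Q$ is finite, they cancel the factors $Z_\chi$ of the four legs.

Let $M(q)$ be the resulting bare amputated amplitude at first order in $\tau$. After coupling renormalization,

$$M(q)=Z\times{\rm finite},\qquad \frac1\tau\int_{|q|>\Lambda}\frac{d^{d-2}q}{(2\pi)^{d-2}}\,M(q)=\kappa'Z_Q+Z\times{\rm finite}, \tag{13}$$

where $\kappa'$ is again independent of $g$ and $\epsilon$. Combining this with (12) gives

$$X(\Lambda)\equiv1-\frac{1}{4\pi\tau}\int_{|q|>\Lambda}\frac{d^{d-2}q}{(2\pi)^{d-2}}\,M(q)=Z\times{\rm finite}. \tag{14}$$

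The coefficient $\kappa/\kappa'=1/4\pi$ in (14) is fixed by the lowest order, as follows. With $\lambda=g_0^2N/2$, the tree amplitude is $\lambda v^2/q^2$, and the one-loop inverse $\chi$ propagator is

$$v\cdot p-\lambda v^2\int\frac{d^dk}{(2\pi)^d}\,\frac{1}{k^2\;v\cdot(p+k)}.$$

Angular integration in the plane gives

$$\int d^2k_\parallel\,\frac{F(k_\parallel^2)}{n\cdot(p+k)}=\frac{\pi}{n\cdot p}\int_0^{p^2}dk_\parallel^2\,F(k_\parallel^2).$$

For large transverse momentum $F\to1/q^2$, and this becomes $\pi\,\bar n\cdot p/q^2$. The coefficient of $\tau\,\bar n\cdot p$ therefore has the divergence displayed in (14). In particular $\tilde Z_3=1+2C_Aa/\epsilon$, which is the known one-loop value [5].

**The anomalous dimension:** Introduce

$$M=\frac{\lambda v^2}{q^2}\,m,\qquad m=1+m_1\bar a+m_2\bar a^2+\cdots,\qquad \bar a=\frac{g_0^2\,\eta}{(4\pi)^{d/2}(q^2)^\epsilon}, \tag{15}$$

with $\eta=\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$. Including $\eta$ in the coupling only rescales $\mu$ and does not change the $\overline{\rm MS}$ poles. With $m_0=1$ and $\bar a$ taken at $q=\Lambda$, Eq. (14) becomes

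$$X=1-2C_Af\sum_{L\ge1}\frac{m_{L-1}\bar a^L}{L\epsilon},\qquad f=\frac1{\eta\,\Gamma(1-\epsilon)}=1+O(\epsilon^3). \tag{16}$$

By (14), the logarithmic derivative

$$\rho(a,\epsilon)\equiv\frac1{2C_A}\frac{d\ln X}{d\ln\Lambda^2}=\frac{f\,\bar a\,m}{X} \tag{17}$$

has no poles when it is expressed through $a=a(\Lambda)$. Integrating from $\Lambda=\infty$, where $X=1$ for $\epsilon>0$, we obtain

$$\ln X=-2C_A\int_0^a\frac{da'}{a'}\,\frac{\rho(a',\epsilon)}{\epsilon+b(a')}.$$

The difference $\rho(a',\epsilon)-\rho(a',-b(a'))$ is divisible by $\epsilon+b(a')$ and contributes no poles. Comparison with (7) and (11) gives

$$\boxed{\;\gamma(a)=2C_A\,\rho\big(a,\epsilon=-b(a)\big)\;} \tag{18}$$

to all orders in the planar limit. The $L$-loop anomalous dimension requires only the $(L-1)$-loop amplitude. A relation of the same type connects the cusp anomalous dimension with the soft-gluon effective coupling [15].

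Through three loops the planar limit determines $\gamma$ for every simple group. Up to this order the gluon propagator involves only $C_A$, $C_F$ and $T$. Every term of $\gamma$ contains a factor $C_A$, because all components of $g_0A^0_\mu$ are finite in an abelian theory. The three-loop structures are thus $C_A^3$, $C_A^2T$, $C_AC_FT$ and $C_AT^2$. The second and third are separated by taking the planar limit once with fundamental and once with adjoint quarks. We do both at once by keeping $C_F$ general.

## 5 Explicit Computation

### 5.1 Feynman Rules and the Two-Loop Result

Write $\phi_i=v\cdot\mathsf A(k_i)$ and $u_i=v\cdot k_i$. Expanding $1/(v\cdot\Pi)$, we find that a $\chi$ line with zero momentum at both ends emits gluons through

$$W=\phi_1+\frac{\phi_1\phi_2}{u_1}+\frac{\phi_1\phi_2\phi_3}{u_1(u_1+u_2)}+\cdots,\qquad \sum_iu_i=0. \tag{19}$$

These have the form of Lipatov's induced vertices [16]. The amplitude $M$ is the planar average $\langle W(q)W(-q)\rangle$. Corrections to the external legs are scaleless and vanish. The denominators in (19) have a regular limit as $\tau\to0$, so terms containing $(v^2)^2$ can be dropped.

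The free propagator is $\langle\phi\phi\rangle=\lambda v^2/k^2$. Two gluons of polarization $v$ produce the current

$$Y_\mu(1,2)=v^2(k_1-k_2)_\mu-(u_1-u_2)\,v_\mu .$$

The color-ordered tree function of three gluons with polarizations $v,v,e$ is

$$-\lambda^2\,\frac{e\cdot Y(1,2)}{k_1^2k_2^2k_3^2}. \tag{20}$$

It vanishes for $e=v$, as in the computation of the static potential [17].

The one-loop ladder is of order $(v^2)^2$. Hence $m_1$ is given by the Feynman-gauge gluon self-energy alone [18]:

$$m_1=C_A\left(\frac5{3\epsilon}+\frac{31}9+\frac{188}{27}\epsilon\right)-T\left(\frac4{3\epsilon}+\frac{20}9+\frac{112}{27}\epsilon\right)+O(\epsilon^2). \tag{21}$$

The coefficient of $\bar a^2$ in $m\bar a/X$ is

$$m_1+\frac{2C_A}\epsilon=\frac{b_0}\epsilon+c_1+\epsilon\,c_1'+O(\epsilon^2),\qquad c_1'=\frac{188}{27}C_A-\frac{112}{27}T. \tag{22}$$

The pole is exactly the one removed by coupling renormalization. Equation (18) then gives the two-loop coefficient $c_1$ of (1).

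### 5.2 The Three-Loop Contributions

The coefficient $m_2$ receives contributions from the two-loop propagator, the one-loop three-gluon function, the connected four-gluon tree, and a ladder with one corrected rung. The remaining graphs contain either $(v^2)^2$ or the vanishing vertex (20) with $e=v$.

We set $q^2=1$, and use the measure $d^dk/(\pi^{d/2}\eta)$ for each loop. Define

$$K[F]=\int\!\!\int\frac{F}{D_1D_2D_3D_4D_5},\qquad u=v\cdot k,\qquad w=v\cdot l,$$

$$D_1=l^2,\quad D_2=(l-k)^2,\quad D_3=(l+q)^2,\quad D_4=k^2,\quad D_5=(k+q)^2 .$$

Note that $v\cdot q=0$. Appendix B gives the following values, with terms of order $\epsilon$ omitted:

$$\begin{aligned}
B^2&\equiv K[D_2]=\frac1{\epsilon^2}+\frac4\epsilon+12, & S&\equiv K[D_1]=\frac1{2\epsilon^2}+\frac5{2\epsilon}+\frac{19}2,\\
I&\equiv K[D_4w/u]=\frac1{2\epsilon}+\frac92-2\zeta_3, & K[1]&=6\zeta_3,\qquad K[w/u]=2\zeta_3,\\
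E&\equiv\frac{K[wu]}{v^2}=\frac1{8\epsilon}+\frac{47}{48}-\frac{\zeta_3}2,\quad & \Sigma&\equiv\frac{K[2w(2w-u)^2/u]}{v^2}=-\frac1{4\epsilon}-\frac{13}8+\frac53\zeta_3 .
\end{aligned}\tag{23}$$

**Gluon self-energy corrections:** The bare two-loop self-energy is given in Eqs. (6.10) and (6.11) of Ref. [18]. In Feynman gauge it yields

$$\begin{aligned}
m_2^{(a)}=m_1^2&+C_A^2\left(\frac{25}{12\epsilon^2}+\frac{583}{72\epsilon}+\frac{14311}{432}-\zeta_3\right)\\
&-C_AT\left(\frac5{3\epsilon^2}+\frac{101}{18\epsilon}+\frac{1961}{108}+8\zeta_3\right)-C_FT\left(\frac2\epsilon+\frac{55}3-16\zeta_3\right).
\end{aligned}\tag{24}$$

**Longitudinal insertions:** The one-loop correction to an internal propagator is proportional to $m_1(k^2)^{-1-\epsilon}(\delta_{\mu\nu}-k_\mu k_\nu/k^2)$. In the ladder and in the tree vertex, only its second term contributes at order $v^2$.

Let $L(\alpha,\beta)=\int D_4^{-\alpha}D_5^{-\beta}$ and $H=\int u^2D_4^{-2-\epsilon}D_5^{-1}/v^2$. In the ladder, the factor $u^2$ of the corrected rung cancels the two $\chi$ propagators. The two choices of rung give $-C_Am_1L(2+\epsilon,1)$.

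In the vertex we use (20) with

$$k_3\cdot Y(1,2)=-v^2(k_1^2-k_2^2)+u_1^2-u_2^2 .$$

The correction can lie on either of the two gluons attached to one line, and there are two lines. Each of these four graphs gives

$$-\frac{C_Am_1}2\int\frac{D_5-q^2-u^2/v^2}{D_4^{2+\epsilon}D_5}=\frac{C_Am_1}2\,\big[L(2+\epsilon,1)+H\big].$$

The sum is

$$m_2^{(b)}=C_Am_1\big[L(2+\epsilon,1)+2H\big]=C_Am_1\left(-\frac1{4\epsilon}+\frac98+\frac{27}{16}\epsilon+O(\epsilon^2)\right). \tag{25}$$

**Vertex corrections:** The one-loop three-gluon vertex with three polarizations $v$ is derived in Appendix A. With two gluons attached to one line and the third carrying $q$, the numerator for gluon and ghost loops is

$$\begin{aligned}
\mathcal N_g={}&2(d-2)\,w(2w-u)^2-4wu^2\\
&+v^2\Big[(3w-\tfrac12u)(D_4+D_5)+(2w-\tfrac32u)(D_1+D_3)+(2w+u)D_2+3w-2u\Big].
\end{aligned}\tag{26}$$

For a quark loop it is

$$\mathcal N_q=2w(2w-u)^2-2wu^2+v^2\big[w(D_4+D_5)+w-u\big]. \tag{27}$$

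The line supplies the factor $1/u$. In the terms containing $D_1$ or $D_3$, the $l$ integral replaces $w$ by $u/2$. In the term containing $D_2$, it replaces $w$ by zero. Thus

$$\begin{aligned}
K[\mathcal N_g/u]/v^2&=(d-2)\Sigma-4E+6I-2S+B^2+3K[w/u]-2K[1]=\frac1\epsilon+\frac{40}3-\frac{38}3\zeta_3,\\
K[\mathcal N_q/u]/v^2&=\Sigma-2E+2I+K[w/u]-K[1]=\frac1{2\epsilon}+\frac{65}{12}-\frac{16}3\zeta_3 .
\end{aligned}$$

Adding the two lines, we obtain

$$\begin{aligned}
m_2^{(c)}&=-\frac{C_A}{2v^2}\,K\big[(C_A\mathcal N_g-4T\mathcal N_q)/u\big]\\
&=C_A^2\left(-\frac1{2\epsilon}-\frac{20}3+\frac{19}3\zeta_3\right)+C_AT\left(\frac1\epsilon+\frac{65}6-\frac{32}3\zeta_3\right).
\end{aligned}\tag{28}$$

**Four-gluon graphs:** The contact vertex is of order $(v^2)^2$. Up to terms of that order, $Y(1,2)\cdot Y(3,4)=-v^2(u_1-u_2)(u_3-u_4)$. The connected four-gluon function is therefore

$$-\frac{\lambda^3v^2}{k_1^2k_2^2k_3^2k_4^2}\left[\frac{(u_1-u_2)(u_3-u_4)}{(k_1+k_2)^2}+\frac{(u_2-u_3)(u_4-u_1)}{(k_2+k_3)^2}\right]. \tag{29}$$

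If three gluons end on one line, then $u_4=0$ and the factor from (19) is $-1/(u_1u_3)$. The first channel has the numerator $2-(u_1+u_2)/u_1$ and gives $2S-I$. The second channel gives the same, and there are two lines.

If two gluons end on each line, then $u_2=-u_1$, $u_4=-u_3$, and the factor is $1/(u_1u_3)$. The first channel gives $-4B^2$. The second gives $-K[(u+w)^2/(uw)]=-2K[1]-2K[w/u]$. Altogether

$$m_2^{(d)}=\frac{C_A^2}4\Big\{4(2S-I)-4B^2-2K[1]-2K[w/u]\Big\}=C_A^2\left(\frac1{2\epsilon}+\frac52-2\zeta_3\right). \tag{30}$$

### 5.3 The Three-Loop Result and Its Checks

The sum of (24), (25), (28) and (30) is

$$\begin{aligned}
m_2={}&C_A^2\left(\frac{40}{9\epsilon^2}+\frac{556}{27\epsilon}+\frac{3725}{54}+\frac{10}3\zeta_3\right)-C_AT\left(\frac{52}{9\epsilon^2}+\frac{598}{27\epsilon}+\frac{1586}{27}+\frac{56}3\zeta_3\right)\\
&-C_FT\left(\frac2\epsilon+\frac{55}3-16\zeta_3\right)+T^2\left(\frac{16}{9\epsilon^2}+\frac{160}{27\epsilon}+16\right).
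\end{aligned}\tag{31}$$

The coefficient of $\bar a^3$ in $m\bar a/X$ is then

$$m_2+\frac{3C_Am_1}\epsilon+\frac{4C_A^2}{\epsilon^2}=\frac{b_0^2}{\epsilon^2}+\frac{2b_0c_1+b_1/2}\epsilon+s+O(\epsilon), \tag{32}$$

$$s=\left(\frac{4853}{54}+\frac{10}3\zeta_3\right)C_A^2-\left(\frac{1922}{27}+\frac{56}3\zeta_3\right)C_AT-\left(\frac{55}3-16\zeta_3\right)C_FT+16T^2 .$$

Substituting

$$\bar a=a-\frac{b_0}\epsilon a^2+\left(\frac{b_0^2}{\epsilon^2}-\frac{b_1}{2\epsilon}\right)a^3+\cdots,$$

we find that all poles cancel:

$$\rho=a\,[1+O(\epsilon^3)]+a^2\,[c_1+\epsilon c_1'+O(\epsilon^2)]+a^3\,[s-2b_0c_1'+O(\epsilon)]+\cdots .$$

At $\epsilon=-b(a)$ this gives $c_2=s-3b_0c_1'$. Inserting

$$3b_0c_1'=\frac{2068}{27}C_A^2-\frac{1984}{27}C_AT+\frac{448}{27}T^2,$$

we obtain the result (2).

Three properties that were not imposed test the computation.

**Renormalization group:** The double and simple poles in (32) have the required form in every color structure. The poles of $m_2$ also determine $Z$ at two loops through the first relation in (13) alone. Their agreement with (32) thus confirms $c_1$ without use of the Ward identity (12).

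**Gauge independence:** The graphs of (25) also describe the effect of a term $-\xi k_\mu k_\nu/k^4$ in the free propagator. One replaces $m_1$ by $\xi$ and the exponent $2+\epsilon$ by 2. The result is $-C_A\xi\,(1/2\epsilon-1-2\epsilon+\cdots)$. This cancels the term linear in $\xi$ in the one-loop self-energy, Eq. (6.7) of Ref. [18].

**Quark dependence:** Let $a_K$ be the light-like cusp anomalous dimension [19], normalized to begin with $a$:

$$\begin{aligned}
a_K=a&+a^2\left[\left(\tfrac{67}9-2\zeta_2\right)C_A-\tfrac{20}9T\right]+a^3\Big[\left(\tfrac{245}6-\tfrac{268}9\zeta_2+\tfrac{22}3\zeta_3+22\zeta_4\right)C_A^2\\
&-\left(\tfrac{418}{27}-\tfrac{80}9\zeta_2+\tfrac{56}3\zeta_3\right)C_AT-\left(\tfrac{55}3-16\zeta_3\right)C_FT-\tfrac{16}{27}T^2\Big]+\cdots .
\end{aligned}$$

In terms of this coupling, Eqs. (1) and (2) read

$$\gamma=2C_A\Big[a_K+(2\zeta_2-4)\,C_Aa_K^2+(32-16\zeta_2-4\zeta_3-2\zeta_4)\,C_A^2a_K^3+\cdots\Big]. \tag{33}$$

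All dependence on the quarks has disappeared. The same property was found for the three-loop angle-dependent cusp anomalous dimension in Ref. [20]. It is sensitive to the finite part of the quark triangle, and hence to $\Sigma$, $E$, $I$, $K[1]$ and $K[w/u]$, which also enter the gluon contribution.

## 6 Conclusions

The renormalization constant of the dependent gluon field in l.c. gauge has been identified with that of a local operator on the longitudinal plane. A Ward identity reduces it to a scattering amplitude with one loop fewer. The resulting formula (18) holds to all orders in the planar limit, and it gives the values (1) and (2) for any simple gauge group. The derivation is perturbative. It uses the theorem of Ref. [5], the standard locality of counterterms in Feynman gauge, and the self-energy of Ref. [18].

With the three-loop $\beta$ function [6], Eqs. (5) and (7) now specify every counterterm of pure YM theory in this gauge through three loops, including the nonlocal one. The same is true of the gluon counterterms in QCD. We have not extended the quark field constants beyond the two-loop results of Ref. [7]. At four loops, (18) does not determine the nonplanar color structures.

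The result also describes how the interaction modifies the double transversality of Ref. [3]. The free LF field satisfies the Lorentz condition because $A_+=\tilde A_+$. By (6), $g\tilde A_+$ is independent of $\mu$, whereas $gA_+$ has the anomalous dimension $\gamma$. The renormalized color charge density defined by (4) therefore obeys

$$\frac{d}{d\ln\mu^2}\big(g^2j^+\big)=-\gamma\,\big(g^2j^++g\,\partial_-\partial_\perp A_\perp\big).$$

The source of the instantaneous interaction thus mixes with the transverse divergence of the gluon field, with a coefficient that is now known to three loops.

## Appendix A

**The One-Loop Three-Gluon Vertex**

Take a field $\mathsf A_\mu=v_\mu\phi$. In Feynman gauge the one-loop effective action is

$$\tfrac12{\rm Tr}\ln\big(\Pi^2\delta_{\mu\nu}+\Pi_\mu\Pi_\nu-2\Pi_\nu\Pi_\mu+P_\mu P_\nu\big)-{\rm Tr}\ln(P\cdot\Pi)-\tfrac12n_f{\rm Tr}\ln(\gamma\cdot\Pi)^2 .$$

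In this Appendix $u_i=v\cdot l_i$ refers to the loop momenta, and $s_{ij}=u_i+u_j$. A field $\phi$ between the momenta $l_i$ and $l_j$ gives the gluon vertex

$$V_{ij}=s_{ij}\,\mathbb 1+v\,(l_j-2l_i)^{\sf T}+(l_i-2l_j)\,v^{\sf T}$$

and the ghost vertex $u_i$. With $k_{ij}=l_i-l_j$, the quark vertex is $s_{ij}+\frac12[\gamma\cdot k_{ij},\gamma\cdot v]$.

The vertices quadratic in $\phi$ are $v^2\mathbb 1-vv^{\sf T}$ for gluons and $v^2$ for quarks. Their traces with a linear vertex are proportional to $s_{ij}$, which integrates to zero in a two-point loop. Only the triangles remain.

The gluon and ghost numerator is ${\rm tr}\,V_{12}V_{23}V_{31}-2u_1u_2u_3$. Expanding the trace gives

$$\mathcal N_g=(d-2)\,s_{12}s_{23}s_{31}+\sum_{\rm cyc}\Big[-2u_2(u_1-u_3)^2+v^2s_{31}\,(l_1-2l_2)\cdot(l_3-2l_2)\Big]. \tag{A1}$$

One quarter of the quark trace is

$$\mathcal N_q=s_{12}s_{23}s_{31}+\sum_{\rm cyc}s_{31}\Big[(v\cdot k_{12})(v\cdot k_{23})-v^2\,k_{12}\cdot k_{23}\Big]. \tag{A2}$$

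The cubic term of the effective action is $\frac13\,t\;{\rm tr}(\phi\phi\phi)$, where

$$t=\int\frac{d^dl}{(2\pi)^d}\,\frac{C_A\mathcal N_g-4T\mathcal N_q}{l_1^2l_2^2l_3^2}.$$

Attaching three planar propagators gives

$$\langle\phi_1\phi_2\phi_3\rangle=-\frac{\lambda^2g_0^2}{2}\,\frac{t}{k_1^2k_2^2k_3^2},$$

with $k_1=k_{12}$, $k_2=k_{23}$ and $k_3=k_{31}$. This fixes the normalization of (28).

Equations (26) and (27) follow on setting $l_1=l$, $l_2=l-k$ and $l_3=l+q$. For (26) one uses

$$(l_1-2l_2)\cdot(l_3-2l_2)=2l_2^2-\tfrac12(l_1^2+l_3^2)+k_{12}^2+k_{23}^2-\tfrac12k_{31}^2 .$$

## Appendix B

**The Two-Loop Integrals**

The one-loop integral is

$$\eta\,L(\alpha,\beta)=\frac{\Gamma(\frac d2-\alpha)\,\Gamma(\frac d2-\beta)\,\Gamma(\alpha+\beta-\frac d2)}{\Gamma(\alpha)\,\Gamma(\beta)\,\Gamma(d-\alpha-\beta)} .$$

From it,

$$B=L(1,1)=\frac1{\epsilon(1-2\epsilon)},\qquad S=B\,L(1+\epsilon,1)=\frac{1-6\zeta_3\epsilon^3+O(\epsilon^4)}{2\epsilon^2(1-2\epsilon)(1-3\epsilon)},$$

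$$L(2+\epsilon,1)=-\frac{1-3\epsilon}{1+\epsilon}\,L(1+\epsilon,1).$$

A Feynman parameter gives

$$H=\frac{1-\epsilon}{2(1+\epsilon)(2-3\epsilon)}\,L(1+\epsilon,1).$$

The value $K[1]=6\zeta_3+O(\epsilon)$ is standard [21]. Cancelling denominators gives

$$K[D_1D_5]=S_0\equiv-\frac{\epsilon S}{2-3\epsilon},\qquad K[D_1D_4]=K[D_4D_5]=0,\qquad K[D_4^2]=\tfrac12(S-S_0).$$

**Polynomial numerators:** Since $v\cdot q=0$, the product $wu$ may be replaced by $v^2[\,l\cdot k-(l\cdot q)(k\cdot q)]/(d-1)$, and similarly for $w^2$. Expressing the scalar products through the $D_i$, we find

$$E=\frac{S-\frac12B^2+\frac12S_0-\frac14K[1]}{d-1},$$

$$\frac{K[w^2]}{v^2}=\frac{3S+S_0-K[1]}{4(d-1)}=\frac1{8\epsilon^2}+\frac{11}{16\epsilon}+\frac{259}{96}-\frac{\zeta_3}2 .$$

**Numerators containing $1/u$:** For odd $j$ define

$$I_{j,\alpha}=\int\!\!\int\frac{w^j/u}{D_1^\alpha D_2D_3D_5},$$

so that $I=I_{1,1}$. We integrate by parts [21], first with $(\partial/\partial l)\cdot(l-k)$ and then with $(\partial/\partial k)\cdot(k+q)$:

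$$(d-4+j)\,K[w^j/u]=j\,K[w^{j-1}]-2I_{j,2}, \tag{B1}$$

$$(d-4)\,I_{j,\alpha}=\int\!\!\int\frac{w^j/u}{D_1^\alpha D_2^2D_3}-\int\!\!\int\frac{w^j/u}{D_1^\alpha D_2^2D_5}. \tag{B2}$$

In (B1), the term in which $D_2$ cancels has been dropped because it is odd in $w$.

In all these integrals the $l$ integration produces a factor $u$, which cancels the denominator. They are therefore polynomials in $v^2$. They may be evaluated for real $v$ with $v^2=1$, taking the principal value at $u=0$.

In the first term of (B2) we integrate over $k$ first, using

$${\rm PV}\!\int\frac{d^dk}{\pi^{d/2}}\,\frac1{u\,D_2^2}=-\sqrt\pi\;\Gamma(\tfrac12+\epsilon)\cot(\pi\epsilon)\,\frac{|w|^{-2\epsilon}}{w}.$$

The remaining integral follows from a Feynman parameter and

$$\int\frac{d^dl}{\pi^{d/2}}\,\frac{\Gamma(\nu)\,|w|^{2\sigma}}{(l^2+\Delta)^\nu}=\frac{\Gamma(\sigma+\frac12)}{\sqrt\pi}\,\Gamma(\nu-\tfrac d2-\sigma)\,\Delta^{d/2+\sigma-\nu}.$$

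In the second term of (B2) we integrate over $l$ first, which leaves an ordinary one-loop integral. Define

$$R=\frac{\Gamma(\epsilon)\Gamma(2\epsilon)\Gamma(1-\epsilon)\Gamma^2(1-2\epsilon)}{\eta^2\,\Gamma(2-4\epsilon)}=\frac{1-14\zeta_3\epsilon^3+O(\epsilon^4)}{2\epsilon^2(1-4\epsilon)} .$$

The two integrals in (B2), and the resulting $I_{j,\alpha}$, are as follows. The last row is in units of $v^2$.

| $(j,\alpha)$ | first integral | second integral | $I_{j,\alpha}$ |
|---|---|---|---|
| $(1,1)$ | $-R$ | $-(1-\epsilon)S$ | $\frac1{2\epsilon}+\frac92-2\zeta_3$ |
| $(1,2)$ | $(1-4\epsilon)R$ | $(1-2\epsilon)(1-3\epsilon)S$ | $2\zeta_3$ |
| $(3,2)$ | $-\frac14(1-2\epsilon)R$ | $-\frac{(1-2\epsilon)(2-5\epsilon)}{4(2-3\epsilon)}S$ | $\frac7{32\epsilon}+\frac{83}{64}-\frac{\zeta_3}2$ |

Equation (B1) now gives

$$K[w/u]=2\zeta_3,\qquad \frac{K[w^3/u]}{v^2}=\frac1{8\epsilon^2}+\frac5{8\epsilon}+\frac94-\frac{\zeta_3}6 .$$

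Finally, $\Sigma=8\big(K[w^3/u]-K[w^2]\big)/v^2+2E$, which completes the derivation of (23).

## References

[1] P. A. M. Dirac, Rev. Mod. Phys. **21**, 392 (1949).

[2] S. J. Brodsky, H.-C. Pauli and S. S. Pinsky, Phys. Rep. **301**, 299 (1998).

[3] P. P. Srivastava and S. J. Brodsky, Phys. Rev. D **64**, 045006 (2001), hep-ph/0011372.

[4] S. Mandelstam, Nucl. Phys. B **213**, 149 (1983); G. Leibbrandt, Phys. Rev. D **29**, 1699 (1984).

[5] A. Bassetto, M. Dalbosco and R. Soldati, Phys. Rev. D **36**, 3138 (1987). See also C. Acerbi and A. Bassetto, hep-th/9308006.

[6] O. V. Tarasov, A. A. Vladimirov and A. Yu. Zharkov, Phys. Lett. B **93**, 429 (1980).

[7] G. Leibbrandt and J. D. Williams, hep-th/9911207.

[8] A. Bassetto, G. Heinrich, Z. Kunszt and W. Vogelsang, hep-ph/9805283.

[9] G. Leibbrandt, A. Richardson and C. P. Martin, hep-th/9801185.

[10] V. M. Braun, A. N. Manashov and J. Rohrwild, arXiv:0908.1684.

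[11] T. Altinoluk, G. Beuf and J. Jalilian-Marian, arXiv:2305.11079 and arXiv:2505.20467.

[12] J.-L. Gervais and A. Neveu, Nucl. Phys. B **163**, 189 (1980); H. Dorn, Fortsch. Phys. **34**, 11 (1986).

[13] D. Karabali and V. P. Nair, Nucl. Phys. B **464**, 135 (1996).

[14] A. A. Vladimirov, Theor. Math. Phys. **43**, 417 (1980).

[15] S. Catani, D. de Florian, S. Devoto, M. Grazzini and J. Mazzitelli, arXiv:2309.11584.

[16] L. N. Lipatov, Nucl. Phys. B **452**, 369 (1995).

[17] M. Peter, hep-ph/9702245.

[18] A. I. Davydychev, P. Osland and O. V. Tarasov, hep-ph/9801380.

[19] S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B **688**, 101 (2004).

[20] A. Grozin, J. M. Henn, G. P. Korchemsky and P. Marquard, arXiv:1409.0023 and arXiv:1510.07803.

[21] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B **192**, 159 (1981).
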